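\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\G}{\mathcal G}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Homogenization of traffic lights on a junction:\\ a proof by counting vehicles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider concave scalar conservation laws on a 1:2 or a 2:1 junction regulated by periodic traffic lights and flux limiters. Cardaliaguet, Forcadel and Monneau proved that, as the period tends to zero, the densities converge to the solution of an effective problem whose junction condition is an explicit maximal germ. Their proof rests on the construction of a family of correctors.

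We give a short proof of this theorem, under the same assumptions and with the same germ. It uses neither correctors nor viscosity solutions on junctions. On each road, the number of vehicles that have crossed the junction is bounded by a function of time determined by the initial data alone, and the road restricts the flux only when this bound is attained. The inequalities defining the effective germ then follow from a pointwise comparison of fluxes.
\end{abstract}

\tableofcontents

\section{Introduction}

After an informal account of the argument, we fix the notation, set up the mesoscopic and macroscopic problems and state the homogenization theorems. A discussion of earlier work and a plan of the paper close the section.

\subsection{Foreword}

When a traffic light switches much faster than the traffic evolves, one would like to replace it by a junction condition that does not depend on time. Cardaliaguet, Forcadel and Monneau \cite{CFM} justified this replacement for junctions of three roads. Our purpose is to prove their theorem more simply. The statement and the formula for the effective germ are theirs.

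The proof in \cite{CFM} attaches a time-periodic solution, called a corrector, to each point of a generating subset of the germ, and then passes to the limit in Kato's inequality. Most of the work goes into the correctors. They are built road by road from Hamilton-Jacobi equations, their decay at infinity is estimated, and their traces are computed. The pieces are then glued by means of flux-limited viscosity solutions \cite{IM17} and of the correspondence between these and entropy solutions \cite{CFGM}.

We check instead, directly, that the traces of any limit belong to the germ. Let $N(t)$ be the number of vehicles that have left the incoming road by time $t$, and $U(t)$ the number that would have left if nothing held them back. The difference $U-N$ is a queue. The road offers its maximal flux while the queue is positive, and the flux $U'$ while it is empty. The outgoing roads have a symmetric description.

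What makes this useful is that $U$ depends only on the initial data. It is thus the same for the oscillating problems and for their limit, while $N$ passes to the limit. Moreover, if $U'(t)>\mu$ and the period is short, the queue can be empty at time $t$ only if the light has just been able to keep up with a flux $\mu$. This is exactly the condition from which the effective germ is defined.

The results that we use without proof are stated in the Appendix. They are classical facts about a single road, together with the existence of solutions on a 1:1 junction with a constant limiter. No result of \cite{CFM} is assumed.

\subsection{Standing notation and assumptions}

The junction $\mathcal R$ consists of an incoming road $\mathcal R^0=(-\infty,0)$ and two outgoing roads $\mathcal R^1,\mathcal R^2$, both copies of $(0,\infty)$, joined at the origin. The index $j$ always ranges over $\{0,1,2\}$ and the index $k$ over $\{1,2\}$. The fluxes satisfy, for some $\delta>0$,
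\begin{equation}\label{Hf}
f^j\in C^2([a^j,c^j]),\qquad (f^j)''\le-\delta,\qquad f^j(a^j)=f^j(c^j)=0 .
\end{equation}
Let $b^j\in(a^j,c^j)$ be the point where $f^j$ reaches its maximum $f^j_{\max}$, and set
$$
f^{j,+}(p)=f^j(\min\{p,b^j\}),\qquad f^{j,-}(p)=f^j(\max\{p,b^j\}).
$$
For $\lambda\in[0,f^j_{\max}]$, we write $u^j_+(\lambda)\le b^j\le u^j_-(\lambda)$ for the roots of $f^j=\lambda$.

The traffic light is described by a partition $\R=I^1\cup I^2$ and a flux limiter $A:\R\to\R$ such that
\begin{equation}\label{HA}
\begin{array}{c}
\text{each $I^k$ is $1$-periodic and locally a finite union of intervals,}\\[2pt]
\text{$A$ is $1$-periodic and piecewise constant, with $0\le A\le\min\{f^0_{\max},f^k_{\max}\}$ on $I^k$.}
\end{array}
\end{equation}
Initial data are triples $\bar\rho=(\bar\rho^j)$ of measurable functions $\bar\rho^j:\mathcal R^j\to[a^j,c^j]$.

\subsection{Entropy pairs and germs}

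Let $q^j(\bar p,p)=\operatorname{sign}(p-\bar p)(f^j(p)-f^j(\bar p))$. An \emph{entropy solution on road $j$} with datum $\bar\rho^j$ is a measurable map $\rho^j:(0,\infty)\times\mathcal R^j\to[a^j,c^j]$ such that
$$
\int_0^\infty\!\!\int_{\mathcal R^j}\Big(|\rho^j-\kappa|\,\partial_t\phi+q^j(\kappa,\rho^j)\,\partial_x\phi\Big)+\int_{\mathcal R^j}|\bar\rho^j-\kappa|\,\phi(0,\cdot)\ge0
$$
for all $\kappa\in[a^j,c^j]$ and all nonnegative $\phi\in C^1_c([0,\infty)\times\mathcal R^j)$. It has a strong trace at $x=0$ (Theorem \ref{th:trace}), which we denote by $\gamma^j(t)$. We write $\gamma=(\gamma^0,\gamma^1,\gamma^2)$, and we set
$$
Q=\prod_j[a^j,c^j],\qquad Q^{RH}=\big\{P=(p^0,p^1,p^2)\in Q:\ f^0(p^0)=f^1(p^1)+f^2(p^2)\big\}.
$$

\begin{Definition}{\bf (Germs, after \cite{AKR11,MFR22})}\\
The dissipation of $\bar P,P\in Q$ is $D(\bar P,P)=q^0(\bar p^0,p^0)-q^1(\bar p^1,p^1)-q^2(\bar p^2,p^2)$. A germ is a set $G\subset Q^{RH}$ such that $D\ge0$ on $G\times G$. It is maximal if it contains every $P\in Q$ such that $D(\bar P,P)\ge0$ for all $\bar P\in G$.
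\end{Definition}

\subsection{The mesoscopic problem}

During $I^k$, road $0$ feeds road $k$ under the limiter $A$, and the other exit is closed. Accordingly, for $t\in I^k$ we set
\begin{equation}\label{Gt}
\G(t)=\Big\{P\in Q:\ f^0(p^0)=f^k(p^k)=\min\{A(t),f^{0,+}(p^0),f^{k,-}(p^k)\},\quad f^{3-k}(p^{3-k})=0\Big\}.
\end{equation}
Given a period $\ep>0$, the mesoscopic problem for $\rho^\ep=(\rho^{\ep,j})$, with traces $\gamma^\ep$, reads
\begin{equation}\label{meso}
\left\{\begin{array}{l}
\text{$\rho^{\ep,j}$ is an entropy solution on road $j$ with datum $\bar\rho^j$, for $j=0,1,2$,}\\[2pt]
\gamma^\ep(t)\in\G(t/\ep)\quad\text{for a.e. }t>0.
\end{array}\right.
\end{equation}

\begin{Lemma}\label{lem:meso}{\bf (Well-posedness of the mesoscopic problem)}\\
Under \eqref{Hf} and \eqref{HA}, problem \eqref{meso} has exactly one solution for every $\bar\rho$ and every $\ep>0$.
\end{Lemma}

The proof is given in Subsection \ref{ss:12}.

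\subsection{The macroscopic problem}

The effective germ is built from the response of the light to a constant incoming flux $\lambda\ge0$. Define
\begin{equation}\label{JF}
J_\lambda=\Big\{t\in\R:\ \int_{t-h}^tA\ge\lambda h\ \text{ for all }h>0\Big\},\qquad
F_\lambda=\left\{\begin{array}{ll}\lambda&\text{on }J_\lambda,\\ A&\text{on }\R\setminus J_\lambda.\end{array}\right.
\end{equation}
The closed $1$-periodic set $J_\lambda$ is the set of times at which no queue is waiting, and $F_\lambda$ is the flux through the light. Let $\bar\Lambda=(\bar\lambda^0,\bar\lambda^1,\bar\lambda^2,\hat\lambda^1,\hat\lambda^2)$ be given by
\begin{equation}\label{barL}
\bar\lambda^0=\int_0^1A,\qquad\bar\lambda^k=\int_0^1A\,\1_{I^k},\qquad\hat\lambda^k(\lambda)=\int_0^1F_\lambda\,\1_{I^k}.
\end{equation}
To this family, or to any family $\Lambda$ of the same form, we associate the set
\begin{equation}\label{GL}
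\G_\Lambda=\Big\{P\in Q^{RH}:\ f^k(p^k)\le\bar\lambda^k\ \text{ and }\ f^{k,+}(p^k)\ge\hat\lambda^k\big(f^{0,+}(p^0)\big),\quad k=1,2\Big\}.
\end{equation}
Then $\G_{\bar\Lambda}$ is the germ of \cite{CFM}. (The further conditions $f^j(p^j)\ge0$ and $f^0(p^0)\le\bar\lambda^0$ listed there are automatic.) The macroscopic problem is
\begin{equation}\label{macro}
\left\{\begin{array}{l}
\text{$\rho^{j}$ is an entropy solution on road $j$ with datum $\bar\rho^j$, for $j=0,1,2$,}\\[2pt]
\gamma(t)\in\G_{\bar\Lambda}\quad\text{for a.e. }t>0.
\end{array}\right.
\end{equation}

\subsection{Main result: the homogenization}

\begin{Theorem}\label{th:main}{\bf (Homogenization of the 1:2 junction; \cite[Theorem 1.4]{CFM})}\\
Under \eqref{Hf} and \eqref{HA}, the set $\G_{\bar\Lambda}$ is a maximal germ. For every initial datum $\bar\rho$, problem \eqref{macro} has exactly one solution $\rho$, and the solution $\rho^\ep$ of \eqref{meso} converges to $\rho$ in $L^1_{loc}([0,\infty)\times\mathcal R)$ as $\ep\to0$.
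\end{Theorem}

\subsection{Homogenization for 2:1 junctions}

Now let roads $1$ and $2$ be copies of $(-\infty,0)$ and let road $0$ be $(0,\infty)$, so that the light decides which road may enter road $0$. The dissipation becomes $q^1+q^2-q^0$. Let $\G^-(t)$ and $\G^-_{\bar\Lambda}$ be obtained from \eqref{Gt} and \eqref{GL} by exchanging $f^{j,+}$ and $f^{j,-}$, with $\bar\Lambda$ still given by \eqref{barL}.

\begin{Theorem}\label{th:21}{\bf (Homogenization of the 2:1 junction; \cite[Theorem 1.7]{CFM})}\\
Lemma \ref{lem:meso} and Theorem \ref{th:main} hold on the 2:1 junction, with $\G^-(t)$ and $\G^-_{\bar\Lambda}$ in place of $\G(t)$ and $\G_{\bar\Lambda}$.
\end{Theorem}

\subsection{Review of the literature}

The closest work is \cite{CFM}, and we know of no other proof of Theorems \ref{th:main} and \ref{th:21}. Besides the germ, we borrow from that paper the test states used for maximality, the auxiliary function $\psi$ of Lemma \ref{lem:barL}, and the reflection which exchanges the two types of junction. We do not reprove the existence of correctors. That result has its own uses, for instance in the micro-macro limit of \cite{C25}. Correctors are also the tool of \cite{GIM15}, where traffic lights on a single road are homogenized at the Hamilton-Jacobi level. The theory of germs comes from \cite{AKR11} and was extended to networks in \cite{MFR22}.

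Describing a road by cumulative counts is a classical idea in transportation science, developed by Newell \cite{Ne93} and Daganzo \cite{Dag05}. That the demand and the supply of a road can be read from such counts is the principle of the link transmission model; see Jin \cite{Jin15} and Han, Piccoli and Szeto \cite{HPS}. Proposition \ref{pro:queue} is a version of this principle, and we do not claim the principle as new. We prove it in the form needed here, that is, for arbitrary entropy solutions with measurable data. Related Lax formulas with boundary terms appear in \cite{LeF88} and, for junctions with buffers, in \cite{BN15}.

Han, Gayah, Piccoli, Friesz and Yao \cite{HGPFY} already applied the Lax-Hopf formula to signals with a short cycle at a merge. They compare the on-and-off signal with a model in which each incoming road receives a fixed share of the supply, and they distinguish several regimes of congestion of the outgoing road.

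Our contribution is the pointwise inequality \eqref{key}, which leads from the counts to the effective germ in all regimes at once, together with a shorter verification of the properties of this germ.

\subsection{Organization of the paper}

Section \ref{s:germ} shows that $\G_{\bar\Lambda}$ is a maximal germ. Section \ref{s:queue} expresses the state of a road at the junction in terms of its queue. The two homogenization theorems are proved in Section \ref{s:hom}.

\section{Germs for divergent 1:2 junctions}\label{s:germ}

We first treat the sets \eqref{GL} for general parameters, and then check that the mesoscopic and the effective junction conditions are covered.

\subsection{A general family of germs}

Assume that $\Lambda$ satisfies
\begin{equation}\label{HL}
\left\{\begin{array}{l}
\bar\lambda^j\in[0,f^j_{\max}],\qquad\bar\lambda^0=\bar\lambda^1+\bar\lambda^2,\\[2pt]
\hat\lambda^k:[0,f^0_{\max}]\to[0,\bar\lambda^k]\text{ is nondecreasing},\qquad\hat\lambda^1(\lambda)+\hat\lambda^2(\lambda)=\min\{\lambda,\bar\lambda^0\}.
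\end{array}\right.
\end{equation}
These conditions force $\hat\lambda^k$ to be $1$-Lipschitz, to vanish at $0$, and to equal $\bar\lambda^k$ on $[\bar\lambda^0,f^0_{\max}]$.

\begin{Theorem}\label{th:germ}{\bf (Germ property and maximality; \cite[Theorem 2.1]{CFM})}\\
Under \eqref{HL}, the set $\G_\Lambda$ is a maximal germ.
\end{Theorem}

\begin{proof}
The function $D$ is symmetric. For $P,\bar P\in Q^{RH}$, the differences $\Delta^j=f^j(p^j)-f^j(\bar p^j)$ satisfy $\Delta^0=\Delta^1+\Delta^2$, and hence
\begin{equation}\label{D}
D(\bar P,P)=2\sum_{k:\ p^k<\bar p^k}\Delta^k\qquad\text{whenever }p^0\ge\bar p^0.
\end{equation}

\noindent{\bf Step 1: dissipation.} Suppose that $P,\bar P\in\G_\Lambda$ satisfy $D(\bar P,P)<0$. We may assume that $p^0\ge\bar p^0$ and, by \eqref{D}, that $p^1<\bar p^1$ and $\Delta^1<0$. Then $p^1<b^1$, so that
$$
\hat\lambda^1\big(f^{0,+}(p^0)\big)\le f^1(p^1)<f^1(\bar p^1)\le\bar\lambda^1 .
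$$
Therefore $f^{0,+}(p^0)<\bar\lambda^0$ and $\bar p^0\le p^0<b^0$. This gives $\Delta^0\ge0$ and thus $\Delta^2>0$. Put $\mu=f^0(\bar p^0)\le f^{0,+}(p^0)$. Since $\hat\lambda^1$ is nondecreasing, the display yields $f^1(\bar p^1)>\hat\lambda^1(\mu)$, whence
$$
f^2(\bar p^2)=\mu-f^1(\bar p^1)<\hat\lambda^2(\mu)\le f^{2,+}(\bar p^2).
$$
So $\bar p^2>b^2$, and $\Delta^2>0$ forces $p^2<\bar p^2$. Now \eqref{D} reads $D(\bar P,P)=2\Delta^0\ge0$, a contradiction.
\medskip

\noindent{\bf Step 2: maximality.} Let $P\in Q$ satisfy $D(\bar P,P)\ge0$ for all $\bar P\in\G_\Lambda$. Each state $\bar P$ used below belongs to $\G_\Lambda$ by \eqref{HL}. The choices $\bar P=(a^0,a^1,a^2)$ and $\bar P=(c^0,c^1,c^2)$ give $P\in Q^{RH}$.

Take $\bar P=(u^0_-(\bar\lambda^1),u^1_+(\bar\lambda^1),c^2)$. If $f^1(p^1)>\bar\lambda^1$, then also $f^0(p^0)>\bar\lambda^1$, so that $p^0<\bar p^0$, $p^1>\bar p^1$ and $p^2\le\bar p^2$. Formula \eqref{D}, with $P$ and $\bar P$ exchanged, gives $D=2(\bar\lambda^1-f^1(p^1))<0$. Hence $f^1(p^1)\le\bar\lambda^1$, and likewise $f^2(p^2)\le\bar\lambda^2$.

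Finally, take $\mu=\min\{f^{0,+}(p^0),\bar\lambda^0\}$ and $\bar P=\big(u^0_+(\mu),u^1_+(\hat\lambda^1(\mu)),u^2_+(\hat\lambda^2(\mu))\big)$. Then $p^0\ge\bar p^0$, and every term of the sum \eqref{D} is negative because $\bar p^k\le b^k$. The sum is therefore empty. Thus $p^k\ge\bar p^k$ for both $k$, and $f^{k,+}(p^k)\ge\hat\lambda^k(\mu)=\hat\lambda^k(f^{0,+}(p^0))$.
\end{proof}

\subsection{The mesoscopic and the homogenized germs}\label{ss:two}

For $t\in I^k$, choose $\bar\lambda^0=\bar\lambda^k=A(t)$, $\hat\lambda^k(\lambda)=\min\{\lambda,A(t)\}$ and $\bar\lambda^{3-k}=\hat\lambda^{3-k}=0$. These parameters satisfy \eqref{HL}. If $P\in\G(t)$, then $f^{k,+}(p^k)$ equals $\min\{A(t),f^{0,+}(p^0)\}$ when $p^k\le b^k$, and equals $f^k_{\max}\ge A(t)$ otherwise. So $\G(t)$ is contained in the corresponding $\G_\Lambda$, and is itself a germ.

\begin{Lemma}\label{lem:barL}{\bf (Properties of the effective parameters)}\\
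The family $\bar\Lambda$ of \eqref{barL} satisfies \eqref{HL}. Moreover, for every $\lambda\ge0$ we have $F_\lambda\le A$ a.e., and
\begin{equation}\label{window}
t\in J_\lambda\qquad\text{as soon as}\qquad\int_{t-h}^tA\ge\lambda h\ \text{ for all }h\in(0,1].
\end{equation}
\end{Lemma}

\begin{proof}
In \eqref{window}, the case $h=1$ gives $\lambda\le\bar\lambda^0$, so the inequality persists when whole periods are added to $h$.

The first line of \eqref{HL} follows from \eqref{HA}. Letting $h\to0$ in \eqref{JF}, we find $A\ge\lambda$ a.e.\ on $J_\lambda$. Thus $0\le F_\lambda\le A$ a.e., and $0\le\hat\lambda^k\le\bar\lambda^k$. If $\mu\le\lambda$, then $F_\mu=\mu\le F_\lambda$ on $J_\lambda\subset J_\mu$, and $F_\mu\le A=F_\lambda$ a.e.\ elsewhere. So $\hat\lambda^k$ is nondecreasing.

It remains to show that $\int_0^1F_\lambda=\min\{\lambda,\bar\lambda^0\}$. If $\lambda>\bar\lambda^0$, then $J_\lambda$ is empty and $F_\lambda=A$. If $\lambda\le\bar\lambda^0$, the function
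$$
\psi(t)=\max_{s\le t}\int_s^t(\lambda-A)
$$
is finite, Lipschitz, nonnegative and $1$-periodic, and its zero set is $J_\lambda$. We have $\psi'=0$ a.e.\ on this set. Near a point where $\psi>0$, the maximizer $s$ can be kept fixed, so $\psi'=\lambda-A$ a.e.\ there. Hence $\psi'=\lambda-F_\lambda$ a.e., and we conclude by integrating over a period.
\end{proof}

\section{The queue of a road}\label{s:queue}

In this section no junction condition is imposed. We show that the number of vehicles that have crossed $x=0$ tells us on which side of the critical density the trace lies.

\subsection{The entry line}

We drop the index $0$, and we set $L=\max|f'|$ and
\begin{equation}\label{xi}
\xi(s,z)=\max_{p\in[a,c]}\{sf(p)-pz\},\qquad s\ge0,\ z\in\R.
\end{equation}
As a maximum of linear functions of $(s,z)$ with bounded coefficients, $\xi$ is Lipschitz, positively homogeneous and subadditive.

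\begin{Proposition}\label{pro:queue}{\bf (The queue determines the phase of the trace)}\\
For every measurable $\bar\rho:(-\infty,0)\to[a,c]$, there is a Lipschitz function $U:[0,\infty)\to\R$ with the following property. Let $\rho$ be any entropy solution on $(-\infty,0)$ with datum $\bar\rho$ and trace $\gamma$, and let $N(t)=\int_0^tf(\gamma(s))\,ds$. Then $N\le U$, and
$$
\gamma\ge b\quad\text{a.e.\ on }\{N<U\},\qquad\gamma\le b\quad\text{a.e.\ on }\{N=U\}.
$$
\end{Proposition}

\begin{proof}
For $t\ge0$ and $x\le0$, define
$$
\bar w(x)=-\int_x^0\bar\rho,\qquad W(t,x)=\max_{y\le0}\big\{\bar w(y)-\xi(t,x-y)\big\},\qquad U(t)=-W(t,0).
$$
The maximum is attained, because for $y\le x-Lt$ the expression in braces equals $\bar w(y)+a(x-y)$, which is nondecreasing in $y$. The functions $W$ and $U$ are Lipschitz and do not depend on $\rho$.

The function $w(t,x)=-N(t)-\int_x^0\rho(t,y)\,dy$ is Lipschitz. By \eqref{weak}, it satisfies $\partial_xw=\rho$, $\partial_tw=-f(\rho)$ and $w(0,\cdot)=\bar w$. We claim that
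\begin{equation}\label{sandwich}
W(t,x)\le w(t,x)\le\max\big\{W(t,x),\ w(t,0)+bx\big\}\qquad\text{for }t>0,\ x\le0.
\end{equation}

\noindent{\bf Step 1: the lower bound.} For each $v\in\R$ we have $\partial_tw+v\,\partial_xw=v\rho-f(\rho)\ge-\xi(1,v)$ a.e. We may integrate this along almost every segment of speed $v$, and by continuity the result holds for all of them. The segment from $(0,y)$ to $(t,x)$ gives $w(t,x)\ge\bar w(y)-\xi(t,x-y)$. So $w\ge W$, and in particular $N\le U$.
\medskip

\noindent{\bf Step 2: the upper bound.} Let $h=t/n$ and $x_0=x$. As long as $i<n$ and $x_i<-Lh$, the local Lax formula \eqref{lax} provides $x_{i+1}<0$ such that
$$
w(t-ih,x_i)=w(t-(i+1)h,x_{i+1})-\xi(h,x_i-x_{i+1}).
$$
Let $(s,y)=(t-mh,x_m)$ be the point at which the construction stops. Summing over $i<m$ and using subadditivity, we get
$$
w(t,x)\le w(s,y)-\xi(t-s,x-y).
$$
If $s=0$, the right-hand side is at most $W(t,x)$. Otherwise $-Lh\le y\le0$, and the choice $p=b$ in \eqref{xi} gives
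$$
w(t,x)\le w(s,0)-(t-s)f_{\max}+bx+(b-a)Lh\le w(t,0)+bx+(b-a)Lh,
$$
since $w(s,0)-w(t,0)=N(t)-N(s)\le(t-s)f_{\max}$. Letting $n\to\infty$ proves \eqref{sandwich}.
\medskip

\noindent{\bf Step 3: the trace.} Since the trace is strong, there is a sequence of values $x\to0^-$ along which
$$
\frac{w(t,x)-w(t,0)}{x}=\frac1{|x|}\int_x^0\rho(t,y)\,dy\longrightarrow\gamma(t)\qquad\text{for a.e. }t>0.
$$
Fix such a $t$. If $N(t)<U(t)$, that is, if $W(t,0)<w(t,0)$, then \eqref{sandwich} gives $w(t,x)-w(t,0)\le bx$ for $x$ close to $0$. Dividing by $x<0$, we obtain $\gamma(t)\ge b$.

If $N(t)=U(t)$, let $y\le0$ be a maximizer for $W(t,0)=w(t,0)$. By strict concavity, the maximum defining $\xi(t,-y)$ is attained at a single point $r$, so that $\partial_z\xi(t,-y)=-r$. Moreover $r\le b$, because $p\mapsto tf(p)+py$ is decreasing on $[b,c]$. By Step 1,
$$
w(t,x)-w(t,0)\ge\xi(t,-y)-\xi(t,x-y)=rx+o(x).
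$$
Dividing by $x<0$, we obtain $\gamma(t)\le r\le b$.
\end{proof}

\subsection{Demand and supply on the three roads}

The reflection
\begin{equation}\label{reflect}
\check\rho(t,x)=-\rho(t,-x),\qquad\check f(p)=f(-p)
\end{equation}
maps entropy solutions on one half-line to entropy solutions on the other. It preserves \eqref{Hf} and the flux at $x=0$, and $\check f^\pm(-p)=f^\mp(p)$. Through it, Proposition \ref{pro:queue} applies to the exit lines as well. Let $d^0=f^{0,+}$ be the demand of the entry line, and let $d^k=f^{k,-}$ be the supplies of the exit lines.

\begin{Corollary}\label{cor:ds}{\bf (Demand and supply in terms of the counts)}\\
There are Lipschitz functions $U^j$, depending only on $f^j$ and $\bar\rho^j$, such that for every entropy solution on road $j$ with datum $\bar\rho^j$, the count $N^j(t)=\int_0^tf^j(\gamma^j(s))\,ds$ satisfies $N^j\le U^j$ and, for a.e.\ $t>0$,
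\begin{equation}\label{ds}
\left\{\begin{array}{ll}
d^j(\gamma^j(t))=f^j_{\max}&\text{if }N^j(t)<U^j(t),\\[2pt]
d^j(\gamma^j(t))=f^j(\gamma^j(t))=(U^j)'(t)&\text{if }N^j(t)=U^j(t).
\end{array}\right.
\end{equation}
\end{Corollary}

\begin{proof}
This is Proposition \ref{pro:queue}, combined with the fact that $(N^j)'=(U^j)'$ a.e.\ on $\{N^j=U^j\}$.
\end{proof}

\section{Proof of the homogenization}\label{s:hom}

We treat the 1:2 junction in Subsection \ref{ss:12} and deduce the 2:1 case in Subsection \ref{ss:21}.

\subsection{Proof for a 1:2 junction}\label{ss:12}

We first recall why germs give uniqueness \cite{AKR11,MFR22}. Let $\rho$ and $\tilde\rho$ be two triples of entropy solutions with the same data, whose traces lie for a.e.\ $t$ in a common germ, which may depend on $t$. Let $\phi\in C^1_c([0,\infty)\times\R)$ be nonnegative. Apply \eqref{kato} on each road to $\phi\,\min\{1,|x|/\eta\}$, let $\eta\to0$ and add the results:
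$$
\sum_j\int_0^\infty\!\!\int_{\mathcal R^j}\Big(|\rho^j-\tilde\rho^j|\,\partial_t\phi+q^j(\tilde\rho^j,\rho^j)\,\partial_x\phi\Big)\ \ge\ \int_0^\infty D(\tilde\gamma(t),\gamma(t))\,\phi(t,0)\,dt\ \ge\ 0.
$$
Taking for $\phi$ the usual approximations of the indicator function of a backward cone, we obtain $\rho=\tilde\rho$.

\begin{proof}[Proof of Lemma \ref{lem:meso}]
Uniqueness holds because each $\G(t)$ is a germ (Subsection \ref{ss:two}). For existence, consider a time interval on which $t/\ep$ stays in $I^k$ and $A(t/\ep)$ is constant. There we apply Theorem \ref{th:11} to roads $0$ and $k$. We apply it again, with limiter $0$, to road $3-k$ and an auxiliary incoming road, which we then discard. Entropy solutions are continuous in time with values in $L^1_{loc}$, so the solutions on successive intervals can be concatenated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
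By Lemma \ref{lem:barL} and Theorem \ref{th:germ}, $\G_{\bar\Lambda}$ is a maximal germ. Hence \eqref{macro} has at most one solution. The family $(\rho^\ep)$ is relatively compact in $L^1_{loc}([0,\infty)\times\mathcal R)$ by Theorem \ref{th:classical}. It is therefore enough to show that, if $\rho^\ep\to\rho$ along a sequence $\ep\to0$, then $\rho$ solves \eqref{macro}. From now on $\ep$ runs through such a sequence.

Each $\rho^j$ is an entropy solution with datum $\bar\rho^j$, so only its trace $\gamma^j$ has to be examined. Corollary \ref{cor:ds} applies, \emph{with the same functions $U^j$}, to the counts $N^{\ep,j}$ of $\rho^\ep$ and to the counts $N^j$ of $\rho$.
\medskip

\noindent{\bf Step 1: weak limits of the fluxes.} Passing to the limit in \eqref{weak}, we find that
\begin{equation}\label{weaklim}
f^j(\gamma^{\ep,j})\rightharpoonup f^j(\gamma^j)\ \text{ weakly-$*$ in }L^\infty(0,\infty),\qquad\text{and so}\quad N^{\ep,j}(t)\to N^j(t)\ \text{ for every }t.
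\end{equation}
We have $\gamma^\ep\in Q^{RH}$ and $f^k(\gamma^{\ep,k})\le(A\1_{I^k})(\cdot/\ep)\rightharpoonup\bar\lambda^k$. Hence $\gamma\in Q^{RH}$ and $f^k(\gamma^k)\le\bar\lambda^k$ a.e. It remains to prove that
\begin{equation}\label{goal}
f^{k,+}(\gamma^k)\ge\hat\lambda^k\big(f^{0,+}(\gamma^0)\big)\qquad\text{a.e.}
\end{equation}

\noindent{\bf Step 2: a pointwise comparison of fluxes.} Fix $k$ and $\mu\in[0,f^0_{\max}]$, and let
$$
E_\mu=\big\{t>0:\ \gamma^k(t)<b^k,\quad f^{0,+}(\gamma^0(t))>\mu\big\}.
$$
We claim that, for a.e.\ $t\in E_\mu$ and all $\ep$ below a threshold depending on $t$,
\begin{equation}\label{key}
f^k(\gamma^{\ep,k}(t))\ \ge\ (F_\mu\1_{I^k})(t/\ep).
\end{equation}
We discard a null set, so that \eqref{ds} holds at $t$ for $\rho$ and for every $\rho^\ep$ in the sequence, and so that $\gamma^\ep(t)\in\G(t/\ep)$ and $F_\mu(t/\ep)\le A(t/\ep)$. Only the values of $\ep$ with $t/\ep\in I^k$ need attention.

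Since $\gamma^k(t)<b^k$, we have $d^k(\gamma^k(t))\ne f^k(\gamma^k(t))$, so \eqref{ds} gives $N^k(t)<U^k(t)$. For small $\ep$ we thus have $N^{\ep,k}(t)<U^k(t)$, and the supply $d^k(\gamma^{\ep,k}(t))$ equals $f^k_{\max}\ge A(t/\ep)$. The junction condition reduces to
$$
f^k(\gamma^{\ep,k}(t))=f^0(\gamma^{\ep,0}(t))=\min\big\{A(t/\ep),\ d^0(\gamma^{\ep,0}(t))\big\}.
$$

\noindent{\bf Case A: $N^{\ep,0}(t)<U^0(t)$.} The demand equals $f^0_{\max}$, so the flux equals $A(t/\ep)\ge F_\mu(t/\ep)$.
\smallskip

\noindent{\bf Case B: $N^{\ep,0}(t)=U^0(t)$.} By \eqref{weaklim}, this can occur for arbitrarily small $\ep$ only if $N^0(t)=U^0(t)$, which we therefore assume. Applying \eqref{ds} to $\rho^\ep$ and to $\rho$, we get
$$
f^k(\gamma^{\ep,k}(t))=(U^0)'(t)=f^{0,+}(\gamma^0(t))>\mu .
$$
In particular, if $\ep$ is small, then for all $h\in(0,\ep]$,
$$
\mu h\ \le\ U^0(t)-U^0(t-h)\ \le\ N^{\ep,0}(t)-N^{\ep,0}(t-h)\ \le\ \int_{t-h}^tA(s/\ep)\,ds .
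$$
By \eqref{window}, this means that $t/\ep\in J_\mu$. So $F_\mu(t/\ep)=\mu$, and \eqref{key} is proved.
\medskip

\noindent{\bf Step 3: conclusion.} Let $B\subset E_\mu$ be bounded and measurable. By \eqref{key} and dominated convergence, the negative part of $f^k(\gamma^{\ep,k})-(F_\mu\1_{I^k})(\cdot/\ep)$ tends to $0$ in $L^1(B)$. The two terms converge weakly to $f^k(\gamma^k)$ and to $\hat\lambda^k(\mu)$ respectively. Hence $\int_Bf^k(\gamma^k)\ge|B|\,\hat\lambda^k(\mu)$ for every such $B$, that is,
$$
f^k(\gamma^k)\ge\hat\lambda^k(\mu)\qquad\text{a.e.\ on }E_\mu .
$$
Let $\mu$ range over the rationals. Since $\hat\lambda^k$ is continuous and vanishes at $0$, we obtain \eqref{goal} on $\{\gamma^k<b^k\}$. On $\{\gamma^k\ge b^k\}$, its left-hand side equals $f^k_{\max}\ge\bar\lambda^k$, and it holds there too. So $\gamma(t)\in\G_{\bar\Lambda}$ for a.e.\ $t$.
\end{proof}

\subsection{Proof for a 2:1 junction}\label{ss:21}

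\begin{proof}[Proof of Theorem \ref{th:21}]
Apply the reflection \eqref{reflect} on each of the three roads. It turns the 2:1 junction into a 1:2 junction satisfying \eqref{Hf} and \eqref{HA}, with the same $I^k$ and $A$, and hence with the same $\bar\Lambda$. On traces it acts by $P\mapsto-P$. This map exchanges the envelopes $f^{j,+}$ and $f^{j,-}$ and changes the sign of each $q^j$. It therefore sends $\G^-(t)$, $\G^-_{\bar\Lambda}$ and $q^1+q^2-q^0$ to $\G(t)$, $\G_{\bar\Lambda}$ and $D$. The conclusion follows from Lemma \ref{lem:meso} and Theorem \ref{th:main}.
\end{proof}

\appendix

\section{Appendix}

We state here the known results on which the proof relies. Throughout, $f$ satisfies \eqref{Hf}, $L=\max|f'|$, and $\xi$ is given by \eqref{xi}. Solutions live on $(-\infty,0)$; the other half-line is covered by \eqref{reflect}.

\subsection{Strong traces}

\begin{Theorem}\label{th:trace}{\bf (Strong traces; \cite{Va01}, \cite[Theorem 1.1]{Pa07})}\\
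For every entropy solution $\rho$ there is a measurable $\gamma:(0,\infty)\to[a,c]$ such that, for all $T>0$,
$$
\operatorname*{ess\,lim}_{x\to0^-}\int_0^T|\rho(t,x)-\gamma(t)|\,dt=0 .
$$
\end{Theorem}

Entropy solutions are weak solutions. Cutting off near $x=0$ therefore gives, for $\phi\in C^1_c([0,\infty)\times\R)$,
\begin{equation}\label{weak}
\int_0^\infty f(\gamma(t))\,\phi(t,0)\,dt=\int_0^\infty\!\!\int_{-\infty}^0\big(\rho\,\partial_t\phi+f(\rho)\,\partial_x\phi\big)+\int_{-\infty}^0\bar\rho\,\phi(0,\cdot).
\end{equation}

\subsection{Classical theory away from the junction}

\begin{Theorem}\label{th:classical}{\bf (Kruzhkov, Lax, Oleinik)}
\begin{itemize}
\item[(i)] Entropy solutions belong to $C([0,\infty);L^1_{loc})$. Two of them with the same datum satisfy, for every nonnegative Lipschitz $\phi$ with compact support which vanishes at $x=0$,
\begin{equation}\label{kato}
\int_0^\infty\!\!\int_{-\infty}^0\Big(|\rho-\tilde\rho|\,\partial_t\phi+q(\tilde\rho,\rho)\,\partial_x\phi\Big)\ge0 .
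\end{equation}
\item[(ii)] Let $\rho$ be an entropy solution, and let $w$ be Lipschitz with $\partial_xw=\rho$ and $\partial_tw=-f(\rho)$. Then, for $s\ge0$, $h>0$ and $x<-Lh$,
\begin{equation}\label{lax}
w(s+h,x)=\max_{|x-y|\le Lh}\big\{w(s,y)-\xi(h,x-y)\big\}.
\end{equation}
\item[(iii)] The set of all entropy solutions is relatively compact in $L^1_{loc}([0,\infty)\times(-\infty,0])$.
\end{itemize}
\end{Theorem}

Part (i) is Kruzhkov's theory \cite{Kr70}; see also \cite[Chapter 6]{Da05}. Parts (ii) and (iii) are usually stated on the whole line (\cite{Lax57}, \cite[Sections 3.3 and 3.4]{Ev10}), and they localize as follows. Extend $w(s,\cdot)$ to $\R$ with slope $a$, and let $v(s+h,x)$ be the right-hand side of \eqref{lax}. Lax's theorem says that $v$ is Lipschitz, that $\partial_tv=-f(\partial_xv)$ a.e., and that $\partial_xv$ is the entropy solution on $\R$ issued from time $s$. By Kruzhkov's finite speed of propagation, $\partial_xv=\rho$ in the region $\{t>s,\ x<-L(t-s)\}$. There $v$ and $w$ have the same gradient and the same values at time $s$, which gives (ii).

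In the same region, Oleinik's estimate gives $\partial_x\rho\ge-1/(\delta(t-s))$. Together with the equation, this bounds $\rho$ in $BV_{loc}((0,\infty)\times(-\infty,0))$, uniformly over all solutions. Since $a\le\rho\le c$, (iii) follows.

\subsection{Existence on a 1:1 junction}

The last result is used only to construct $\rho^\ep$. In \cite{CFGM} it is written for convex fluxes, which amounts to replacing $\rho$ by $-\rho$.

\begin{Theorem}\label{th:11}{\bf (Constant limiter on a 1:1 junction; \cite{AKR11}, \cite[Section 2.2]{CFGM})}\\
Let $f^\ell$ and $f^r$ satisfy \eqref{Hf}, and let $A\in[0,\min\{f^\ell_{\max},f^r_{\max}\}]$ be a constant. For any measurable data with values in $[a^\ell,c^\ell]$ and $[a^r,c^r]$, there are entropy solutions on $(-\infty,0)$ and $(0,\infty)$, with fluxes $f^\ell$ and $f^r$ respectively, whose traces satisfy
$$
f^\ell(\gamma^\ell)=f^r(\gamma^r)=\min\{A,\ f^{\ell,+}(\gamma^\ell),\ f^{r,-}(\gamma^r)\}\qquad\text{a.e.}
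$$
\end{Theorem}

\end{document}
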